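\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prob}[Th]{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\prm}{pm}

\begin{document}

\title[Regularity of the matching measure]{Regularity and support of the matching measure of vertex transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the matching measure of every infinite connected vertex transitive graph is H\"older continuous with exponent $1/2$. This exponent is optimal in general, and it improves to $d/(d+1)$ for $\Z^d$. For non-amenable graphs the measure is absolutely continuous with bounded density. For $\Z^d$ we also show that its support is an interval.

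The same method gives a polynomial rate for the convergence of matching measures, a lower bound on the spacing of the zeros of the matching polynomial, and the convergence of the dimer free energy along vertex transitive graphs that need not be bipartite. Absolute continuity for $\Z^d$, $d\geq2$, remains open.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine how strongly the zeros of the monomer-dimer partition function can concentrate in the thermodynamic limit, and whether they can leave gaps. Their limiting distribution is the matching measure, introduced by Ab\'ert, Csikv\'ari, Frenkel and Kun \cite{ACFK} and developed for lattices by Ab\'ert, Csikv\'ari and Hubai \cite{ACH}. All our graphs are simple and have bounded degree. By a \emph{lattice} we mean an infinite connected graph.

For a vertex $v$ of a graph $G$, the vertices of the tree $T_v(G)$ are the finite self-avoiding walks from $v$. Each walk is joined to the walks obtained from it by adding one step.

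\begin{Def}
Let $\rho_{G,v}$ be the spectral measure of the adjacency operator of $T_v(G)$ at the root. If $G$ is vertex transitive, this measure is the same for all $v$. It is called the \emph{matching measure} of $G$ and is denoted by $\rho_G$.
\end{Def}

If $G$ is finite and has $m_k(G)$ matchings with $k$ edges, its \emph{matching polynomial} is
\[
\mu(G,x)=\sum_k(-1)^km_k(G)x^{|G|-2k}.
\]
The zeros of this polynomial are real \cite{HL}. The uniform distribution on them is the average of the measures $\rho_{G,v}$, and it is also denoted by $\rho_G$.

Suppose that finite graphs $G_n$ of bounded degree Benjamini--Schramm converge to a vertex transitive lattice $L$. This means that for every $k$, the proportion of vertices of $G_n$ whose $k$-ball is isomorphic to that of $L$ tends to $1$. It is proved in \cite{ACH} that in this case $\rho_{G_n}\to\rho_L$ weakly, and that the mass of every single point converges too. The same paper shows that $\rho_{\Z^d}$ has no atoms, and formulates the expectation that it is absolutely continuous.

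Later, Bencs and M\'esz\'aros \cite{BM} excluded atoms for every vertex transitive lattice. For finite vertex transitive bipartite graphs, Csikv\'ari \cite{Csi} proved the quantitative bound $\rho_G([-s,s])=O(s)$, which concerns only the point $0$. Our first result is a power bound that holds everywhere.

\begin{Th}\label{holder}
Let $G$ be a finite or infinite vertex transitive graph, and let $\beta(r)$ be the number of vertices in its $r$-ball. Then for every bounded interval $I$ and every integer $r\geq0$,
\begin{equation}\label{main}
\rho_G(I)\leq r|I|+\frac{2}{\beta(r)}.
\end{equation}
In particular, every vertex transitive lattice $L$ satisfies
\[
\rho_L(I)\leq3|I|^{1/2}.
\]
If $\beta(r)\geq cr^d$ for all $r$, then $\rho_L(I)\leq C|I|^{d/(d+1)}$, where $C$ depends only on $c$ and $d$.
\end{Th}

The exponent $1/2$ cannot be increased, because $\rho_{\Z}$ has density $1/(\pi\sqrt{4-x^2})$. Nothing similar holds for the ordinary spectral measure of a vertex transitive lattice, which can be purely atomic \cite{GZ}. See \cite{Bor} for logarithmic regularity estimates in that setting.

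For lattices of exponential growth, \eqref{main} gives $\rho_L(I)=O(|I|\ln(1/|I|))$ as $|I|\to0$. Under non-amenability the logarithm can be removed. Put
\[
\lambda(L)=\inf_{0\neq f\in\ell^2(V(L))}\ \frac{\sum_{ab\in E(L)}|f(a)-f(b)|^2}{\sum_{a\in V(L)}|f(a)|^2}.
\]
This number is positive if and only if $L$ is non-amenable \cite{Dod}.

\begin{Th}\label{nonamenable}
The matching measure of a non-amenable vertex transitive lattice $L$ is absolutely continuous, and its density is at most $1/(\pi\sqrt{\lambda(L)})$.
\end{Th}

No unimodularity is assumed. For the Bethe lattice of degree $D$ the bound equals $1/(\pi(\sqrt{D-1}-1))$. As $D\to\infty$, this is asymptotic to the maximum of the Kesten--McKay density.

For Euclidean lattices we can also bound the measure from below. The next theorem covers, for example, the hypercubic lattices and the triangular lattice.

\begin{Th}\label{nogap}
Let $L$ be the Cayley graph of $\Z^d$ with respect to a finite generating set. Then the support of $\rho_L$ is an interval $[-\omega,\omega]$. Moreover, for all $0<\omega'<\omega$ and $\varepsilon>0$ there are $c,C>0$ such that every interval $I\subseteq[-\omega',\omega']$ satisfies
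\[
c|I|^{d+\varepsilon}\leq\rho_L(I)\leq C|I|^{d/(d+1)}.
\]
\end{Th}

These results fall short of the absolute continuity of $\rho_{\Z^d}$ for $d\geq2$, which we have not been able to prove. Problem~\ref{problem} describes an inequality that would imply it for $d\geq 3$.
\bigskip

We now turn to finite graphs. The convergence theorem of \cite{ACH} has the following quantitative form.

\begin{Th}\label{rate}
Let $L$ be a vertex transitive lattice of degree $D$, with $\beta(r)$ vertices in its $r$-ball, and let $k\geq1$. Let $G$ be a finite graph in which all but at most $\varepsilon|G|$ vertices have a $k$-ball isomorphic to that of $L$. Then for every integer $r\geq0$,
\[
\sup_{x\in\R}\big|\rho_G((-\infty,x])-\rho_L((-\infty,x])\big|\leq\varepsilon+\frac{8\sqrt D\,r}{k}+\frac2{\beta(r)}.
\]
\end{Th}

Thus the error is always at most $\varepsilon+O(k^{-1/2})$. For $\Z^d$ it is at most $\varepsilon+O(k^{-d/(d+1)})$.

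Ku and Chen \cite{KC} proved that the matching polynomial of a finite connected vertex transitive graph has simple zeros. We obtain a new proof which also separates the zeros. For a finite connected graph $G$, let $\lambda(G)$ be the smallest positive eigenvalue of its Laplacian.

\begin{Th}\label{spacing}
Let $G$ be a connected vertex transitive graph on $n\geq2$ vertices. The zeros $\theta_1,\dots,\theta_n$ of $\mu(G,x)$ are distinct, and for every $i$,
\[
\sum_{j\neq i}\frac1{(\theta_i-\theta_j)^2}\leq\frac{n(n-1)}{2\lambda(G)}.
\]
In particular, any two zeros are at least $\sqrt{2\lambda(G)}/n$ apart.
\end{Th}

The last bound has the right order both for cycles, where the smallest gap has order $n^{-2}$, and for complete graphs, where it has order $n^{-1/2}$.

Let $\prm(G)$ be the number of perfect matchings of $G$. The dimer free energy $\ln\prm(G)/|G|$ can fail to converge along Benjamini--Schramm convergent sequences of regular bipartite graphs \cite{ACFK}. Csikv\'ari \cite{Csi} showed that it does converge for vertex transitive bipartite graphs. We remove the assumption of bipartiteness.

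\begin{Th}\label{dimer}
Let $(G_n)$ be a Benjamini--Schramm convergent bounded degree sequence of connected vertex transitive graphs, each with an even number of vertices. Let $\rho$ be the weak limit of $\rho_{G_n}$. Then
\[
\lim_{n\to\infty}\frac{\ln\prm(G_n)}{|G_n|}=\int\ln|x|\,d\rho(x)>-\infty.
\]
\end{Th}

Our starting point is the Christoffel--Darboux formula of Heilmann and Lieb \cite{HL}. Csikv\'ari \cite{Csi} combined one of its consequences with the equality $\mu(G-a,x)=\mu(G-b,x)$. He worked at imaginary $x$, where bipartiteness controls the signs. We instead differentiate the formula along an edge in both of its sets of variables. For vertex transitive graphs this produces an equality between two sums of squares, valid at every complex $x$.
\bigskip

Here is the plan of the paper. Section~\ref{sec:measure} derives this identity and extends it to infinite graphs. In Section~\ref{sec:g} we estimate the Stieltjes transform of the matching measure and prove Theorems~\ref{holder} and~\ref{rate}. Section~\ref{sec:finite} contains the proofs of Theorems~\ref{spacing} and~\ref{dimer}. Theorems~\ref{nonamenable} and~\ref{nogap} are proved in Section~\ref{sec:density}.

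\section{Matching measure}\label{sec:measure}

\subsection{Notations}

We use \emph{path} as a synonym for self-avoiding walk. Thus a path has a direction, and it may consist of a single vertex. For a path $P$ we write $|P|$ for its number of vertices, $E(P)$ for its set of undirected edges, and $t(P)$ for its last vertex. In subscripts, a path stands for its vertex set.

Let $\cP_u$ be the set of paths starting at $u$, and let $\cP_{u,a}$ consist of those that end at $a$. If $b\notin P$ is adjacent to $t(P)$, then $Pb$ is the path $P$ extended by $b$. We write $Q\succeq P$ if $P$ is an initial segment of $Q$.

Throughout, $z$ is a complex number with $\eta=\im z>0$, and
\[
g_{G,v}(z)=\int\frac{d\rho_{G,v}(t)}{z-t}.
\]
We have $\im g_{G,v}(z)<0$ and $|g_{G,v}(z)|\leq1/\eta$.

If all degrees are at most $D$, then $\rho_{G,v}$ is a symmetric measure supported in $[-2\sqrt D,2\sqrt D]$. Its moments count closed walks in $T_v(G)$. In particular, the moments of order at most $2k$ are determined by the first $k$ levels of this tree. We will use the following known facts.

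\begin{Prop}[\cite{God}, \cite{ACH}]\label{known}
(a) If $G$ is finite, then
\[
g_{G,v}(z)=\frac{\mu(G-v,z)}{\mu(G,z)},\qquad\mu'(G,x)=\sum_v\mu(G-v,x),\qquad\rho_G=\frac1{|G|}\sum_v\rho_{G,v}.
\]
(b) If $(G_n)$ is a Benjamini--Schramm convergent bounded degree sequence of finite graphs, then $\rho_{G_n}$ converges weakly. If the sequence converges to a vertex transitive lattice $L$, then the limit is $\rho_L$.
\end{Prop}

\subsection{Matching polynomial and sums over self-avoiding walks}

Let $G$ be finite. Assign a variable $x_v$ to every vertex, and put
\[
\mu(\mathbf x)=\sum_M(-1)^{|M|}\prod_{v\text{ not covered by }M}x_v,
\]
where $M$ runs over the matchings of $G$. For $S\subseteq V(G)$, let $\mu_S$ be the corresponding polynomial of $G-S$. We define
\[
\mu_{S+a}=\frac{\partial\mu_S}{\partial x_a}=
\begin{cases}\mu_{S\cup\{a\}}&\text{if }a\notin S,\\0&\text{if }a\in S.\end{cases}
\]
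A scalar argument means that all variables are equal, so $\mu_S(x)=\mu(G-S,x)$.

\begin{Lemma}[Heilmann and Lieb \cite{HL}]
For every vertex $u$,
\begin{equation}\label{CD}
\mu(\mathbf x)\mu_u(\mathbf y)-\mu_u(\mathbf x)\mu(\mathbf y)=\sum_{P\in\cP_u}(x_{t(P)}-y_{t(P)})\mu_P(\mathbf x)\mu_P(\mathbf y).
\end{equation}
\end{Lemma}

\begin{proof}
By the recursion $\mu=x_u\mu_u-\sum_{v\sim u}\mu_{u+v}$, the left side equals
\[
(x_u-y_u)\mu_u(\mathbf x)\mu_u(\mathbf y)+\sum_{v\sim u}\big(\mu_u(\mathbf x)\mu_{u+v}(\mathbf y)-\mu_{u+v}(\mathbf x)\mu_u(\mathbf y)\big).
\]
Apply induction to the graph $G-u$ and each vertex $v\sim u$.
\end{proof}

For scalar arguments, \eqref{CD} reads
\begin{equation}\label{CD0}
\mu(x)\mu_u(y)-\mu_u(x)\mu(y)=(x-y)\sum_{P\in\cP_u}\mu_P(x)\mu_P(y).
\end{equation}
If $Pb$ is a path, then \eqref{CD0} for the graph $G-P$ and the vertex $b$ gives
\begin{equation}\label{branch}
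\mu_P(x)\mu_{P+b}(y)-\mu_{P+b}(x)\mu_P(y)=(x-y)\sum_{Q\succeq Pb}\mu_Q(x)\mu_Q(y).
\end{equation}
Differentiating \eqref{CD} with respect to $x_a$ before making the arguments scalar, we get
\begin{equation}\label{CD1}
\begin{split}
\mu_a(x)\mu_u(y)-\mu_{u+a}(x)\mu(y)={}&\sum_{P\in\cP_{u,a}}\mu_P(x)\mu_P(y)\\
&+(x-y)\sum_{P\in\cP_u}\mu_{P+a}(x)\mu_P(y).
\end{split}
\end{equation}

The next lemma is the key to all our upper bounds. Note that its left side vanishes when $\mu(G-a,x)=\mu(G-b,x)$ as polynomials.

\begin{Lemma}\label{key}
Let $u$ be a vertex and $ab$ an edge of $G$. Write $\nabla\mu_S=\mu_{S+a}-\mu_{S+b}$ and $\nabla\mu=\mu_a-\mu_b$. Then
\begin{multline}\label{CD2}
\nabla\mu(x)\nabla\mu_u(y)-\nabla\mu_u(x)\nabla\mu(y)\\
=(x-y)\Bigg(\sum_{P\in\cP_u}\nabla\mu_P(x)\nabla\mu_P(y)-\sum_{\substack{P\in\cP_u\\ab\in E(P)}}\mu_P(x)\mu_P(y)\Bigg).
\end{multline}
\end{Lemma}

\begin{proof}
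Apply $(\partial_{x_a}-\partial_{x_b})(\partial_{y_a}-\partial_{y_b})$ to \eqref{CD}, and then make the arguments scalar. On the left we obtain the left side of \eqref{CD2}. On the right, the term of $P$ becomes
\[
(x-y)\nabla\mu_P(x)\nabla\mu_P(y)+\sigma_P\big(\mu_P(x)\nabla\mu_P(y)-\nabla\mu_P(x)\mu_P(y)\big),
\]
where $\sigma_P=1$ if $t(P)=a$, $\sigma_P=-1$ if $t(P)=b$, and $\sigma_P=0$ otherwise.

Suppose that $t(P)=a$. Then $\sigma_P\nabla\mu_P=-\mu_{P+b}$. So the second summand is $0$ if $b\in P$. If $b\notin P$, then by \eqref{branch} it equals
\[
-(x-y)\sum_{Q\succeq Pb}\mu_Q(x)\mu_Q(y).
\]
If $t(P)=b$, the same holds with $a$ and $b$ interchanged. Every $Q\in\cP_u$ with $ab\in E(Q)$ occurs exactly once in these sums, namely for its initial segment $P$ that stops just before the edge $ab$.
\end{proof}

\subsection{Infinite graphs}

Now let $G$ be finite or infinite. Following \cite{BM}, for a finite set $S=\{v_1,\dots,v_k\}$ of vertices we put
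\[
s_S=s_{G,S}(z)=\prod_{i=1}^kg_{G-\{v_1,\dots,v_{i-1}\},v_i}(z).
\]
If $G$ is finite, then $s_S=\mu_S(z)/\mu(z)$ by Proposition~\ref{known}.

If $G$ is infinite, exhaust it by finite induced subgraphs $G_n$. Every moment of $\rho_{G_n-S,v}$ is eventually equal to that of $\rho_{G-S,v}$. Hence $s_{G_n,S}\to s_{G,S}$ locally uniformly in $z$. In particular, $s_S$ does not depend on the ordering of $S$.

As before, we set $s_{S+a}=0$ for $a\in S$, while $s_{S+a}=s_S\,g_{G-S,a}$ for $a\notin S$. In both cases
\begin{equation}\label{onestep}
|s_{S+a}|\leq|s_S|/\eta\qquad\text{and}\qquad\im(s_{S+a}\overline{s_S})\leq0.
\end{equation}

\begin{Prop}\label{sums}
Let $G$ have degrees at most $D$, and let $u$ be a vertex. Write $g_a=g_{G,a}(z)$ and $Z=\sum_{P\in\cP_u}|s_P|^2$.

\noindent(a) We have $Z=|\im g_u|/\eta$ and $\sum_{P\in\cP_u}s_P^2=-g_u'$. In particular, $0<Z\leq\eta^{-2}$.

\noindent(b) We have
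\[
\sum_{P\in\cP_u}|E(P)|\,|s_P|^2\leq\frac{\sqrt D}{\eta}Z.
\]

\noindent(c) For every vertex $a$,
\[
g_ug_a-s_{u+a}=\sum_{P\in\cP_{u,a}}s_P^2.
\]

\noindent(d) For every vertex $a$,
\[
\sum_{P\in\cP_u}s_{P+a}\overline{s_P}=g_aZ+\frac1\eta\sum_{P\in\cP_{u,a}}s_P\im s_P.
\]

\noindent(e) If $ab$ is an edge and $g_a=g_b$, then
\[
\sum_{P\in\cP_u}|s_{P+a}-s_{P+b}|^2=\sum_{\substack{P\in\cP_u\\ab\in E(P)}}|s_P|^2.
\]
\end{Prop}

\begin{proof}
First let $G$ be finite. In each step we divide a polynomial identity by $\mu(x)\mu(y)$.

Part (a) is \eqref{CD0} with $x=z$, once for $y=\bar z$ and once in the limit $y\to z$.

For (b), identity \eqref{branch} with $(x,y)=(z,\bar z)$ gives
\[
\eta\sum_{Q\succeq Pb}|s_Q|^2\leq|s_P||s_{Pb}|.
\]
Sum this over all paths $Pb\in\cP_u$ with at least one edge. On the left, each $Q$ is counted $|E(Q)|$ times. On the right, the Cauchy--Schwarz inequality gives at most $(DZ)^{1/2}Z^{1/2}$.

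Part (c) is \eqref{CD1} with $x=y=z$. With $(x,y)=(z,\bar z)$ the same identity reads
\[
g_a\overline{g_u}-s_{u+a}=\sum_{P\in\cP_{u,a}}|s_P|^2+2i\eta\sum_{P\in\cP_u}s_{P+a}\overline{s_P}.
\]
Subtract (c) from this, and use $\overline{g_u}-g_u=2i\eta Z$ and $s_P^2-|s_P|^2=2is_P\im s_P$. The result is (d).

Finally, \eqref{CD2} with $(x,y)=(z,\bar z)$ gives
\begin{equation}\label{egeneral}
\sum_{P\in\cP_u}|s_{P+a}-s_{P+b}|^2-\sum_{\substack{P\in\cP_u\\ab\in E(P)}}|s_P|^2=\frac1\eta\im\Big((g_a-g_b)\overline{(s_{u+a}-s_{u+b})}\Big),
\end{equation}
which implies (e).

Now let $G$ be infinite, with an exhaustion $(G_n)$. By (a) and (b), in each $G_n$ the paths with more than $k$ edges contribute at most $\sqrt D/(k\eta^3)$ to $Z$. By \eqref{onestep}, every summand in (a), (c), (d) and \eqref{egeneral} is bounded by $|s_P|^2$ times a constant depending only on $\eta$. There are only finitely many paths from $u$ with at most $k$ edges, and their terms converge. Hence these identities pass to the limit, and (e) again follows from \eqref{egeneral}. Part (b) follows from Fatou's lemma.
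\end{proof}

\section{The function $g_G(z)$}\label{sec:g}

If $G$ is vertex transitive, then $g_{G,v}$ is the same function for all $v$, and we denote it by $g_G$. In this case Proposition~\ref{sums}(e) applies to every edge.

\begin{Th}\label{stieltjes}
Let $G$ be a finite or infinite vertex transitive graph. For every $z$ with $\eta=\im z>0$ and every integer $r\geq0$,
\[
|g_G(z)|\leq r+\frac1{\eta\,\beta(r)}.
\]
\end{Th}

\begin{proof}
Fix a vertex $u$, and put
\[
q(a)=\sum_{P\in\cP_u}s_{P+a}\overline{s_P},\qquad K(a)=\sum_{P\in\cP_{u,a}}|s_P|^2.
\]
Every path in $\cP_u$ contains $u$, so $q(u)=0$. For an edge $ab$, the Cauchy--Schwarz inequality and Proposition~\ref{sums}(e) give
\[
|q(a)-q(b)|^2\leq Z\sum_{P\in\cP_u}|s_{P+a}-s_{P+b}|^2\leq Z^2.
\]
Hence $|q(a)|\leq rZ$ throughout the $r$-ball around $u$.

Since $\sum_aK(a)=Z$, this ball contains a vertex $a$ with $K(a)\leq Z/\beta(r)$. For this vertex, Proposition~\ref{sums}(d) yields
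\[
|g_G(z)|\,Z\leq|q(a)|+\frac{K(a)}\eta\leq rZ+\frac Z{\eta\,\beta(r)}.
\]
It remains to divide by $Z$.
\end{proof}

We will use this estimate in the following form. For all $x\in\R$ and $\eta>0$,
\begin{equation}\label{poisson}
\int\frac{2\eta^2}{\eta^2+(t-x)^2}\,d\rho_G(t)=2\eta\,|\im g_G(x+i\eta)|\leq2\eta r+\frac2{\beta(r)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{holder}]
It is enough to consider $I=[x-\eta,x+\eta]$ with $\eta>0$. The integrand in \eqref{poisson} is at least $1$ on $I$, which proves \eqref{main}.

If $G$ is connected, then $\beta(r)\geq\min(r+1,|G|)$. Taking $r=\lfloor(2/|I|)^{1/2}\rfloor$, we obtain
\begin{equation}\label{finiteholder}
\rho_G(I)\leq2\sqrt{2|I|}+\frac2{|G|}\leq3|I|^{1/2}+\frac2{|G|},
\end{equation}
where the last term is $0$ for a lattice.

If $\beta(r)\geq cr^d$ and $|I|\leq1$, take $r=\lceil|I|^{-1/(d+1)}\rceil$. For $|I|>1$ the last claim is trivial.
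\end{proof}

\subsection{Speed of convergence}

We need a classical consequence of the Chebyshev--Markov--Stieltjes inequalities.

\begin{Lemma}[{\cite[Section 2.5]{Akh}}]\label{CMS}
Let $\nu$ and $\rho$ be compactly supported probability measures on $\R$ with the same moments up to order $2k$, and let $\rho$ have infinite support. If $x\in\R$ and $p$ is a real polynomial of degree at most $k$ with $p(x)=1$, then
\[
\big|\nu((-\infty,x])-\rho((-\infty,x])\big|\leq\int p^2\,d\rho.
\]
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{rate}]
We may assume $\varepsilon<1$. Let $\nu$ be the average of $\rho_{G,v}$ over the vertices $v$ whose $k$-ball is isomorphic to that of $L$. The distribution functions of $\rho_G$ and $\nu$ differ by at most $\varepsilon$. The measures $\nu$ and $\rho_L$ have the same moments up to order $2k$. The support of $\rho_L$ lies in $[-B,B]$, where $B=2\sqrt D$, and it is infinite by Theorem~\ref{holder}. By monotonicity, it suffices to compare the distribution functions of $\nu$ and $\rho_L$ at points $x\in[-B,B]$.

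Let $m$ be the odd one of $k$ and $k+1$. Let $T_m$ be the Chebyshev polynomial of the first kind, and put
\[
p(t)=\frac{T_m(y)}{T_m'(0)\,y},\qquad\text{where }y=\frac{t-x}{2B}.
\]
This is a polynomial of degree $m-1\leq k$ with $p(x)=1$. For $|y|\leq1$ we have $|T_m(y)|=|\sin(m\arcsin y)|\leq\min(1,m|y|)$, and $|T_m'(0)|=m$. Therefore, with $\eta=2B/m$,
\[
p(t)^2\leq\frac2{1+m^2y^2}=\frac{2\eta^2}{\eta^2+(t-x)^2}\qquad\text{for }t\in[-B,B].
\]
Since $2\eta\leq8\sqrt D/k$, the theorem follows from Lemma~\ref{CMS} and \eqref{poisson}.
\end{proof}

\section{Zeros of finite vertex transitive graphs}\label{sec:finite}

In a finite graph we can apply the Poincar\'e inequality to the sums of squares in Lemma~\ref{key}. The resulting expressions depend only on the zeros of the matching polynomial.

\begin{proof}[Proof of Theorem~\ref{spacing}]
List the zeros with multiplicity. Let $x$ be a real number that is not a zero, and put $S_k=\sum_j(x-\theta_j)^{-k}$. Let $\cP=\bigcup_u\cP_u$. Unless indicated otherwise, polynomials are evaluated at $x$.

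By vertex transitivity, the left side of \eqref{CD2} is identically $0$. Divide by $x-y$, set $y=x$, and sum over all $u$ and all edges. This gives
\[
\sum_{P\in\cP}\sum_{ab\in E(G)}(\mu_{P+a}-\mu_{P+b})^2=\sum_{P\in\cP}|E(P)|\,\mu_P^2\leq(n-1)\sum_{P\in\cP}\mu_P^2.
\]
For a fixed $P$, the values of the function $a\mapsto\mu_{P+a}$ add up to $\mu_P'$. The variational characterization of $\lambda(G)$ therefore yields
\begin{equation}\label{poincare}
\lambda(G)\sum_{P\in\cP}\Big(\sum_a\mu_{P+a}^2-\frac1n(\mu_P')^2\Big)\leq(n-1)\sum_{P\in\cP}\mu_P^2.
\end{equation}

We compute the three sums in \eqref{poincare}. Summing \eqref{CD0} over $u$ gives
\begin{equation}\label{bezout}
\sum_{P\in\cP}\mu_P(x)\mu_P(y)=\frac{\mu(x)\mu'(y)-\mu'(x)\mu(y)}{x-y}=\sum_j\frac{\mu(x)}{x-\theta_j}\cdot\frac{\mu(y)}{y-\theta_j}.
\end{equation}
Set $y=x$, first directly and then after applying $\partial_x\partial_y$. We get
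\[
\sum_{P\in\cP}\mu_P^2=\mu^2S_2,\qquad\sum_{P\in\cP}(\mu_P')^2=\mu^2(S_1^2S_2-2S_1S_3+S_4).
\]
The first equality in \eqref{bezout} holds for every finite graph. For $G-a$, in the limit $y\to x$, it gives $\sum_{P\in\cP}\mu_{P+a}^2=(\mu_a')^2-\mu_a\mu_a''$. Here $\mu_a=\mu'/n$. Moreover,
\[
\mu'=\mu S_1,\qquad\mu''=\mu(S_1^2-S_2),\qquad\mu'''=\mu(S_1^3-3S_1S_2+2S_3).
\]
Hence
\[
\sum_{P\in\cP}\sum_a\mu_{P+a}^2=\frac{(\mu'')^2-\mu'\mu'''}n=\frac{\mu^2}n(S_1^2S_2+S_2^2-2S_1S_3).
\]
Substituting into \eqref{poincare}, we arrive at
\[
\lambda(G)\,(S_2^2-S_4)\leq n(n-1)S_2.
\]

Suppose that $\theta_i$ has multiplicity $m$. Multiply the last inequality by $(x-\theta_i)^4$ and let $x\to\theta_i$. This gives $m^2-m\leq0$, so $m=1$. Multiplying by $(x-\theta_i)^2$ instead, we obtain
\[
2\lambda(G)\sum_{j\neq i}(\theta_i-\theta_j)^{-2}\leq n(n-1).\qedhere
\]
\end{proof}

\subsection{The dimer free energy}

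The reduction of Theorem~\ref{dimer} to the uniform integrability of $\ln|x|$ is the same as in \cite{Csi}. The estimate near $0$ now comes from Theorems~\ref{holder} and~\ref{spacing}.

\begin{proof}[Proof of Theorem~\ref{dimer}]
Let $G$ be a member of the sequence, and let $N=|G|$. The polynomial $\mu(G,x)$ is even and has simple zeros, so $\mu(G,0)\neq0$. Since $\prm(G)=|\mu(G,0)|$, we have
\[
\frac{\ln\prm(G)}N=\int\ln|x|\,d\rho_G(x).
\]

A unit Laplacian eigenvector for $\lambda(G)$ has an entry of absolute value at least $N^{-1/2}$, and another entry of the opposite sign. Applying the Cauchy--Schwarz inequality along a path between these two vertices shows that $\lambda(G)\geq N^{-2}$. The zeros come in pairs $\pm\theta$, so by Theorem~\ref{spacing} none of them has absolute value below $1/(2N^2)$. For $s\geq1/(2N^2)$ we have $2/N\leq2\sqrt{2s}$. Together with \eqref{finiteholder}, this shows that
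\[
\rho_G((-s,s))\leq8\sqrt s\qquad\text{for all }s>0.
\]
The weak limit $\rho$ inherits this bound.

Consequently, if $\nu$ is any of the measures $\rho_{G_n}$ or $\rho$, and $\delta>0$, then
\[
0\leq\int\big(\ln\max(|x|,\delta)-\ln|x|\big)\,d\nu(x)=\int_0^\delta\nu((-s,s))\,\frac{ds}s\leq16\sqrt\delta.
\]
The function $\ln\max(|x|,\delta)$ is continuous, and the supports are uniformly bounded. Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Density and support of matching measures}\label{sec:density}

\subsection{Non-amenable lattices}

To use the definition of $\lambda(L)$, we first check that the influence of a deleted vertex on $s_S$ is summable.

\begin{Lemma}\label{summable}
Let $G$ be a graph and $S$ a finite set of vertices. The function
\[
f_S(a)=s_{S+a}-g_{G,a}\,s_S
\]
belongs to $\ell^1(V(G))$.
\end{Lemma}

\begin{proof}
We use induction on $|S|$, starting from $f_\emptyset=0$. Let $v\notin S$ and $H=G-S$. For $a\notin S$, put $\Delta(a)=g_{H,v}\,g_{H,a}-s_{H,v+a}$. By parts (a) and (c) of Proposition~\ref{sums}, applied to $H$, we have $\sum_a|\Delta(a)|\leq\eta^{-2}$. Since $s_{(S\cup\{v\})+a}=s_S\,s_{H,v+a}$, we get
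\[
f_{S\cup\{v\}}(a)=g_{H,v}\,f_S(a)-s_S\,\Delta(a)\qquad\text{for all }a\notin S.
\]
The finitely many vertices of $S$ do not affect summability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonamenable}]
Fix $z$ and a vertex $u$, and write $g=g_L(z)$. For $P\in\cP_u$, the function $f_P(a)=s_{P+a}-gs_P$ is square summable by Lemma~\ref{summable}. It takes the value $-gs_P$ at every vertex of $P$. Hence
\[
\lambda(L)\,|g|^2\,|P|\,|s_P|^2\leq\lambda(L)\sum_a|f_P(a)|^2\leq\sum_{ab\in E(L)}|s_{P+a}-s_{P+b}|^2.
\]
Sum this over $P$, and apply Proposition~\ref{sums}(e) to each edge. We obtain
\[
\lambda(L)\,|g|^2\sum_{P\in\cP_u}|P|\,|s_P|^2\leq\sum_{P\in\cP_u}|E(P)|\,|s_P|^2\leq\sum_{P\in\cP_u}|P|\,|s_P|^2.
\]
The last sum is positive and finite by Proposition~\ref{sums}(a) and (b). Thus $|g_L(z)|\leq\lambda(L)^{-1/2}$ in the whole upper half-plane.

As $\eta\to0$, the measures $\frac1\pi|\im g_L(x+i\eta)|\,dx$ converge weakly to $\rho_L$. Their densities are at most $1/(\pi\sqrt{\lambda(L)})$, and the theorem follows.
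\end{proof}

\subsection{Absence of gaps}

We first prove a lower bound for Cayley graphs of $\Z$. It is an analogue of the inequality of Deift and Simon \cite{DS} for the density of states of one-dimensional Schr\"odinger operators. We then wrap $\Z^d$ helically onto $\Z$. This step is modelled on the Lieb--Schultz--Mattis argument \cite{LSM,Osh}, in which translation invariance on a cylinder rules out a gap at fractional filling.

\begin{Lemma}\label{line}
Let $C$ be a connected Cayley graph of $\Z$ with degree $D$, whose generators have absolute value at most $R$. Let $I$ be a compact interval such that both components of $\R\setminus I$ have positive $\rho_C$-measure. Then
\[
\rho_C(I)\geq\frac{|I|}{16\pi R\sqrt D}.
\]
\end{Lemma}

\begin{proof}
Let $H$ and $H_n$ be the subgraphs of $C$ induced by $\{1,2,\dots\}$ and $\{1,\dots,n\}$. Put $h=g_{H,1}$.

We begin by expressing $h$ in terms of $\rho_C$. Deleting the vertex $1$ from $H_j$ leaves a copy of $H_{j-1}$. Therefore $\prod_{j=1}^ng_{H_j,1}(z)=1/\mu(H_n,z)$. With principal logarithms, this gives
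\[
\frac1n\sum_{j=1}^n\Log g_{H_j,1}(z)=-\int\Log(z-t)\,d\rho_{H_n}(t).
\]
Indeed, the two sides differ by a constant, which is seen to be $0$ by letting $z\to i\infty$. The graphs $H_n$ exhaust $H$, and they Benjamini--Schramm converge to $C$. Hence
\begin{equation}\label{logh}
\Log h(z)=-\int\Log(z-t)\,d\rho_C(t).
\end{equation}
In particular, $h'=-g_Ch$.

Let $\delta>0$ be the smaller of the masses of the two components of $\R\setminus I$. Let $z=x+i\eta$ with $x\in I$. The argument of $z-t$ lies in $(0,\pi/2)$ for $t<x$, and in $(\pi/2,\pi)$ for $t>x$. So \eqref{logh} shows that $-\arg h(z)\in[\pi\delta/2,\pi-\pi\delta/2]$, and therefore $|\im h|\geq\delta|h|$.

Now apply Proposition~\ref{sums} to the graph $H$ and the vertex $u=1$. Here $Z=|\im h|/\eta$, so
\begin{equation}\label{hprime}
|h'|=|g_C|\,|h|\leq\frac{\eta|g_C|}\delta Z.
\end{equation}
Since $|s_P|^2=\re(s_P^2)+2(\im s_P)^2$, part (a) gives
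\begin{equation}\label{split}
Z\leq|h'|+2\sum_{a\geq1}\sum_{P\in\cP_{1,a}}(\im s_P)^2.
\end{equation}
Taking imaginary parts in (d) and using \eqref{onestep}, we get
\begin{equation}\label{near}
\sum_{P\in\cP_{1,a}}(\im s_P)^2\leq\eta Z\,|\im g_{H,a}|.
\end{equation}
Let $n=\lceil4R\sqrt D/\eta\rceil$. A path from $1$ to a vertex $a>n$ has at least $n/R$ edges. So by part (b),
\begin{equation}\label{far}
\sum_{a>n}\sum_{P\in\cP_{1,a}}|s_P|^2\leq\frac Rn\cdot\frac{\sqrt D}\eta Z\leq\frac Z4.
\end{equation}
In \eqref{split}, use \eqref{hprime}, use \eqref{near} for $a\leq n$, and use \eqref{far} for $a>n$. After dividing by $Z$, we obtain
\begin{equation}\label{pointwise}
\frac12\leq\frac{\eta|g_C(x+i\eta)|}\delta+2\eta\sum_{a=1}^n|\im g_{H,a}(x+i\eta)|\qquad(x\in I).
\end{equation}

We integrate \eqref{pointwise} over $I$ and let $\eta\to0$. By Theorem~\ref{stieltjes}, the first term on the right tends to $0$ uniformly in $x$. For the second term, let $\varphi\colon\R\to[0,1]$ be continuous and equal to $1$ in a neighbourhood of $I$. Then
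\[
\int_I\frac{\eta\,dx}{(x-t)^2+\eta^2}\leq\pi\varphi(t)+o(1)
\]
uniformly in $t$. Hence, uniformly in $a$,
\[
\int_I|\im g_{H,a}(x+i\eta)|\,dx\leq\pi\int\varphi\,d\rho_{H,a}+o(1).
\]
As $a\to\infty$, the measures $\rho_{H,a}$ converge weakly to $\rho_C$, because each moment eventually agrees. Also, $n\to\infty$ and $\eta n\to4R\sqrt D$. It follows that
\[
\frac{|I|}2\leq8\pi R\sqrt D\int\varphi\,d\rho_C.
\]
Finally, let $\varphi$ decrease to the indicator function of $I$.
\end{proof}

We will also use Jackson's theorem \cite[Chapter 7]{DL}. It states that if $\varphi$ has $j$ continuous derivatives on $[-B,B]$ and $k\geq j$, then some polynomial of degree at most $k$ differs from $\varphi$ on $[-B,B]$ by at most $C(j,B)\,k^{-j}\max|\varphi^{(j)}|$.

\begin{proof}[Proof of Theorem~\ref{nogap}]
The upper bound is contained in Theorem~\ref{holder}.

Let $\Sigma$ be the symmetric generating set, let $D=|\Sigma|$, and let $\kappa$ be the largest absolute value of a coordinate of a generator. For $k\geq1$, put $W=2\kappa k+1$ and define the homomorphism
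\[
\psi_k\colon\Z^d\to\Z,\qquad\psi_k(v)=v_1+Wv_2+\dots+W^{d-1}v_d.
\]
It is surjective. It is also injective on the cube $[-\kappa k,\kappa k]^d$, which contains the $k$-ball of $L$ around $0$.

Let $C_k$ be the Cayley graph of $\Z$ with generating set $\psi_k(\Sigma)$. It has degree $D$, and its generators have absolute value $O(k^{d-1})$. The map $\psi_k$ gives a bijection between the walks from $0$ with at most $k$ steps in $L$ and in $C_k$. By injectivity on the cube, self-avoiding walks correspond to self-avoiding walks. Hence $\rho_{C_k}$ and $\rho_L$ have the same moments up to order $2k$. All these measures are supported in $[-B,B]$, where $B=2\sqrt D$. In particular, $\rho_{C_k}\to\rho_L$ weakly.

Let $\omega$ be the maximum of the support of $\rho_L$, and fix $0<\omega'<\omega$. By symmetry, $\rho_L$ gives positive mass to both $(-\infty,-\omega')$ and $(\omega',\infty)$. The same then holds for $\rho_{C_k}$ whenever $k\geq k_0$, for a suitable $k_0$.

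Let $I\subseteq[-\omega',\omega']$ be an interval of positive length, and let $I'$ be its closed middle half. By rescaling a fixed bump function, choose a smooth $\varphi$ with $\chi_{I'}\leq\varphi\leq\chi_I$ and $\max|\varphi^{(j)}|=O_j(|I|^{-j})$ for every $j$. For $k\geq\max(k_0,j)$, Jackson's theorem and the equality of moments give
\[
\Big|\int\varphi\,d\rho_L-\int\varphi\,d\rho_{C_k}\Big|\leq A_j(k|I|)^{-j},
\]
where $A_j$ does not depend on $k$ or $I$. Applying Lemma~\ref{line} to $C_k$ and $I'$, we conclude that
\[
\rho_L(I)\geq\rho_{C_k}(I')-A_j(k|I|)^{-j}\geq c_1|I|k^{1-d}-A_j(k|I|)^{-j},
\]
where $c_1>0$ depends only on $L$.

Put $\gamma=\varepsilon/d$, fix $j$ with $\gamma j>d+\varepsilon$, and take $k=\lceil|I|^{-1-\gamma}\rceil$. For small $|I|$ this $k$ is admissible. The first term is then at least $c_2|I|^{d+\varepsilon}$ for some $c_2>0$, and the second is at most $A_j|I|^{\gamma j}$. This proves the lower bound for all sufficiently short intervals. After decreasing $c$, it holds for all intervals in $[-\omega',\omega']$. Since $\omega'<\omega$ was arbitrary, the support of $\rho_L$ is $[-\omega,\omega]$.
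\end{proof}

\subsection{An open problem}

Theorem~\ref{nonamenable} is not expected to extend to $\Z^2$ with a bounded density, because the predicted Yang--Lee edge singularity makes the density blow up at $\pm\omega$; see \cite{BP}. This suggests looking for an estimate that holds on average over the zeros. We do not know how to prove the following one, in which equality holds for all cycles and all complete graphs.

\begin{Prob}\label{problem}
Let $G$ be a connected vertex transitive graph on $n$ vertices. Let $\theta_1<\dots<\theta_n$ be the zeros of $\mu(G,x)$, and let $\lambda_2,\dots,\lambda_n$ be the positive eigenvalues of the Laplacian of $G$. Is it true that
\[
\sum_{i=1}^n\sum_{j\neq i}\frac1{(\theta_i-\theta_j)^2}\leq\frac{n^2}4\sum_{k=2}^n\frac1{\lambda_k}\,?
\]
\end{Prob}

For cubical tori of dimension $d\geq3$, the right side is $O(n^3)$. The step function equal to $1/(n(\theta_{i+1}-\theta_i))$ on each interval $[\theta_i,\theta_{i+1})$ would then be bounded in $L^3$. So a positive answer, even with a worse constant, would imply that $\rho_{\Z^d}$ has a density in $L^3$ for every $d\geq3$.

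\end{document}
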